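\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\aaa}{\mathfrak a}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P_d}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ak}{\mathcal A_{k_0}}
\newcommand{\Am}{\mathcal A^{\mathsf m}_{k_0}}
\newcommand{\vm}{v_{\mathsf{max}}}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\tb}{\boldsymbol t}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}

\title{A short proof of the functional central limit theorem\\
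for sparse random geometric graphs in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonnet, Hirsch, Rosen and
Willhalm on additive functionals of sparse $l_\infty$-random geometric graphs on the
high-dimensional torus. By inclusion--exclusion, such a functional is a sum over all
connected subsets of the Poisson process, with no isolation constraint. One cumulant
estimate for these sums then gives the moment asymptotics, the multivariate central
limit theorem and tightness. The functional central limit theorem is obtained whenever
the variance diverges, whereas the original result requires superexponential growth.
The Poisson limit and the multi-additive central limit theorem follow from the same
estimate.
\end{abstract}

\section{Introduction}

Many statistics of a point cloud are computed from the graph that joins nearby points.
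Typical examples are the number of clusters, the number of copies of a connected motif,
and the Betti numbers of the Rips complex. All three are \emph{additive} over connected
components. Since data are often high-dimensional and there is rarely a preferred
connection radius, one would like to know how these statistics fluctuate, as processes
in the radius, when the dimension is large.

In fixed dimension, limit theorems for subgraph and component counts can be found in
\cite{penrose}, and for Betti numbers in \cite{km,ot}. Edge counts in growing dimension
are treated in \cite{gry,gt}. Bonnet, Hirsch, Rosen and Willhalm \cite{bhrw} went beyond
individual examples. For additive functionals of at most exponential growth on the sparse
$l_\infty$-graph, their main theorem gives moment asymptotics, a multivariate central
limit theorem (CLT) and a functional CLT as the dimension tends to infinity.

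Their proof, the only one we know of, sums the functional over components. Whether a set
is a component depends on the points around it, so even disjoint sets contribute
dependent terms. In \cite{bhrw} this dependence is controlled in three different ways:
by computations with void probabilities for the moments, by Stein's method for the CLT,
and by cumulant measures, a semi-cluster decomposition and stabilization for tightness.
The same isolation condition is a main difficulty in recent work on moderate deviations
in fixed dimension \cite{st}.

We remove the isolation condition before taking any expectation. Inclusion--exclusion
writes the functional as $\sum_S h(S)$, where $S$ runs over \emph{all} connected subsets
of the Poisson process and $h(S)$ depends on $S$ alone. Every joint cumulant of such sums
is exactly the \emph{expectation} of another sum of the same kind. Hence only a first
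moment has to be estimated, and counting spanning trees shows that the smallest sets
dominate it. This one estimate replaces all three arguments above. Besides Cayley's
formula, we quote only the Mecke formula, the method of moments and Kolmogorov's
tightness criterion.

The ingredients are not new, and our contribution is to combine them. The expansion of an
additive graph parameter over connected subgraphs is the classical linked-cluster
principle; see \cite{cf,pr} for its use in combinatorics and \cite{bla} for a related
expansion of point process functionals. Our cumulant identity is a form of the diagram
formula for Poisson $U$-statistics, and deriving such formulas from the Mecke formula
follows \cite{lpst}. Diagram formulas have been used for CLTs for subgraph counts in
\cite{lp}, and cumulants give a functional CLT for subgraph counts in a dynamic model in
\cite{hkmo}. From \cite{bhrw} we keep the factorization of $l_\infty$-volumes over
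coordinates, the spanning tree count, and the plan of bounding fourth moments only down
to the mesh of a grid, for which see also \cite{dz}.

Section \ref{sec:model} states the results and Section \ref{sec:ex} illustrates them.
The main theorem is proved in Sections \ref{sec:12} and \ref{sec:3}. Section
\ref{sec:other}, which is not needed for that proof, derives the two other limit theorems
of \cite{bhrw}.

\section{Model and main results}\label{sec:model}

\subsection{Model definition}

Let $W_d$ be the $d$-dimensional flat torus of side length $b_d$ and volume
$|W_d|=b_d^d$, and write $|x-y|$ for its $l_\infty$-distance. Let $\PP$ be a Poisson
process on $W_d$ of intensity $\lambda_d^d>0$. For a finite set $S\subseteq W_d$ and
$t\in[0,1]$, let $\GG_t(S)$ be the graph on $S$ that joins distinct points $x,y$ if
$|x-y|\le t^{1/d}$. We say that the pair $\{x,y\}$ is \emph{born} at time $|x-y|^d$, and
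that $S$ is \emph{connected} if $\GG_1(S)$ is. For a tuple $\xx=(x_0,\dots,x_k)$, we
regard $\GG_t(\xx)$ as a graph on $\{0,\dots,k\}$. A ball of radius $t^{1/d}$ has volume
$\min(2^dt,|W_d|)$, so
\begin{equation}\label{eq:shell}
\bigl|\{y\in W_d\colon s<|x-y|^d\le t\}\bigr|\le 2^d(t-s),\qquad 0\le s\le t\le1 .
\end{equation}

\subsection{Additive functionals}

Let $\aaa$ be a nonnegative function on isomorphism classes of finite graphs that is not
identically zero. We assume that $\aaa$ is \emph{additive}, meaning that its value on a
disjoint union is the sum of its values on the parts. The process of interest is
\[
A_{d,t}:=\aaa(\GG_t(\PP)),\qquad t\in[0,1].
\]
Write $|G|$ for the number of vertices of $G$, and let $k_0+1$ be the least value of
$|G|$ with $\aaa(G)\ne0$. Let $\Ak$ be the set of graphs $G$ on $\{0,\dots,k_0\}$ with
$\aaa(G)\neq0$. By additivity, all of them are connected. For a connected graph $G$ on
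$\{0,\dots,k_0\}$, put
\[
v(G):=\bigl|\{(u_1,\dots,u_{k_0})\in\R^{k_0}\colon |u_i-u_j|\le1
\text{ for all edges $\{i,j\}$ of $G$}\}\bigr|\in(0,\infty),
\]
where $u_0:=0$. If $k_0=0$, we use the conventions $v(G)=1$ and $0^0=1$. Let $\vm$ be the
maximum of $v$ on $\Ak$, let $\Am\subseteq\Ak$ be the set of maximizers, and define
\[
\rho_d:=|W_d|\,\lambda_d^{d(k_0+1)}\vm^d,
\qquad
\gamma_r:=\frac1{(k_0+1)!}\sum_{G\in\Am}\aaa(G)^r>0 .
\]

\begin{theorem}[CLT for additive functionals]\label{thm:main}
Suppose that $\aaa(G)\le c^{|G|}$ for some $c\ge1$ and all $G$, and that $\lambda_d\to0$
and $b_d\to\infty$ as $d\to\infty$.
\begin{enumerate}
\item \textbf{Moment asymptotics.} For $0\le s\le t\le1$,
\[
\rho_d^{-1}\E[A_{d,s}]\to\gamma_1s^{k_0}
\quad\text{and}\quad
\rho_d^{-1}\Cov[A_{d,s},A_{d,t}]\to\gamma_2s^{k_0}.
\]
There is a constant $c_{\mathsf{inc}}$ such that, for all $d$ and all $0\le s\le t\le1$,
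\[
\bigl|\E[A_{d,t}-A_{d,s}]\bigr|\le c_{\mathsf{inc}}\rho_d(t-s)
\quad\text{and}\quad
\Var[A_{d,t}-A_{d,s}]\le c_{\mathsf{inc}}\rho_d(t-s).
\]
\item \textbf{Multivariate CLT.} Let $B$ be a standard Brownian motion. If
$\rho_d\to\infty$, then
\[
\bigl(\Var[A_{d,1}]^{-1/2}(A_{d,t}-\E[A_{d,t}])\bigr)_{t\le1}
\Rightarrow(B_{t^{k_0}})_{t\le1}
\]
in the sense of finite-dimensional distributions.
\item \textbf{Functional CLT.} If $\rho_d\to\infty$, then this convergence also holds in
the Skorokhod space $D[0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{bhrw}, with weaker hypotheses and one corrected constant.
There, parts 2 and 3 assume $\rho_d^{1/d}\to\infty$. Moreover, the increment bounds are
stated for increasing $\aaa$, and part 3 for differences of increasing functionals,
whereas we make no use of monotonicity. The arXiv version of \cite{bhrw} has
$((k_0+1)!)^2$ instead of $(k_0+1)!$ in the denominator of the limiting covariance.
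Example \ref{ex:edge} shows that the square is a slip. It does not affect the statements
of parts 2 and 3.
\end{remark}

When $\rho_d$ has a finite positive limit, the fluctuations are no longer Gaussian.

\begin{theorem}[Poisson approximation; {\cite[Theorem 2.2]{bhrw}}]\label{thm:pois}
Suppose that $\lambda_d\to0$ and $\rho_d\to K\in(0,\infty)$. Then, with no growth
condition on $\aaa$,
\[
(A_{d,t})_{t\le1}\Rightarrow\Bigl(\sum_{G\in\Am}\aaa(G)N_t^{(G)}\Bigr)_{t\le1}
\quad\text{in }D[0,1],
\]
where the $N^{(G)}$ are independent Poisson processes with
$\E[N_t^{(G)}]=Kt^{k_0}/(k_0+1)!$.
\end{theorem}

\subsection{Multi-additive functionals}

Now let $\aaa$ be a nonnegative isomorphism-invariant function of chains
$G_1\subseteq\dots\subseteq G_m$ of graphs on a common vertex set. It is
\emph{multi-additive} if it is additive over disjoint unions of chains, and
\emph{dominated} if $\aaa(G_1,\dots,G_m)\le c_{\mathsf{Dom}}\aaa(G_m,\dots,G_m)$ for a
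constant $c_{\mathsf{Dom}}$. We define $k_0$, $\Ak$, $\Am$ and $\rho_d$ through the
additive functional $G\mapsto\aaa(G,\dots,G)$, which we assume to be nonzero.

\begin{theorem}[CLT for multi-additive functionals; {\cite[Theorem 2.3]{bhrw}}]
\label{thm:multi}
Let $\aaa$ be multi-additive and dominated, with $\aaa(G,\dots,G)\le c^{|G|}$. Fix
$0<t_1\le\dots\le t_m\le1$ and put
$A_{d,\tb}:=\aaa(\GG_{t_1}(\PP),\dots,\GG_{t_m}(\PP))$. If $\lambda_d\to0$ and
$\rho_d\to\infty$, then $\E[A_{d,\tb}]$ and $\Var[A_{d,\tb}]$ are of exact order
$\rho_d$, and $\Var[A_{d,\tb}]^{-1/2}(A_{d,\tb}-\E[A_{d,\tb}])$ is asymptotically
standard normal.
\end{theorem}

The condition $t_1>0$ is not stated in \cite{bhrw}. It is needed, as one sees by letting
$\aaa$ count the edges of $G_1$.

\section{Examples}\label{sec:ex}

Counts of a fixed connected subgraph, induced or not, and Betti numbers of the clique
complex are additive and polynomially bounded in $|G|$. Hence Theorem \ref{thm:main}
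applies to them. The next two examples check the covariance constant and show the idea
of the proof.

\begin{example}[Edge count]\label{ex:edge}
If $\aaa$ counts edges, then $k_0=1$, $\vm=2$ and $\gamma_2=1/2$. The Mecke formula gives,
for $b_d\ge2$,
\[
\Var[A_{d,t}]=\tfrac12\rho_dt+(2\lambda_d)^d\rho_dt^2,
\]
where the two terms come from pairs of equal edges and pairs of edges with one common
endpoint. Thus $\rho_d^{-1}\Var[A_{d,t}]$ tends to $t/2$ and not to $t/4$.
\end{example}

\begin{example}[Isolated vertices]
Write $\sim$ for adjacency. Expanding a product shows that the number of isolated
vertices of a graph is
\[
\sum_x\prod_{y\ne x}(1-\one\{x\sim y\})
=\sum_{S}(-1)^{|S|-1}\,\#\{x\in S\colon x\sim y\text{ for all }y\in S\setminus\{x\}\}.
\]
The summand on the right depends only on the graph induced on the vertex set $S$, and it
vanishes unless that graph is connected. Lemma \ref{lem:exp} gives such an expansion for
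every additive functional.
\end{example}

\section{Proof of Theorem \ref{thm:main}, parts 1 and 2}\label{sec:12}

We state three auxiliary results in Section \ref{sec:aux}, deduce parts 1 and 2 in
Sections \ref{sec:mom} and \ref{sec:clt}, and prove the auxiliary results in Section
\ref{sec:auxproof}. Throughout, $\lambda_d\to0$ and $b_d\to\infty$. Constants $C$ may
change from line to line, but do not depend on $d$ or on the time parameters.

\subsection{Sums over connected sets}\label{sec:aux}

A \emph{kernel} is a measurable real function $f$ on the finite subsets of $W_d$ with
$f(\emptyset)=0$ and $|f(S)|\le L^{|S|}$ for some $L\ge1$. It is \emph{$L$-admissible}
if this bound holds and $f$ is nonzero only on connected sets with at least $k_0+1$
points. We put
\[
U(f):=\sum_{S\subseteq\PP}f(S).
\]
Since $\sum_{S\subseteq\PP}|f(S)|\le(1+L)^{|\PP|}$ and $|\PP|$ is a Poisson variable,
$U(f)$ has all moments, and the rearrangements of sums below are justified.

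\begin{lemma}[Expansion over connected sets]\label{lem:exp}
Let $F$ be a kernel with $|F(S)|\le c^{|S|}$ that vanishes on sets with at most $k_0$
points. Suppose that $F(S\cup S')=F(S)+F(S')$ whenever $|x-y|>1$ for all $x\in S$ and
$y\in S'$. Then
\[
f(S):=\sum_{T\subseteq S}(-1)^{|S\setminus T|}F(T)
\]
is $(1+c)$-admissible, agrees with $F$ on sets with $k_0+1$ points, and satisfies
$F(\PP)=U(f)$.
\end{lemma}

The lemma applies to $F(S)=\aaa(\GG_t(S))$, and we write $h_t$ for the resulting kernel.
The value $h_t(S)$ is determined by the graph $\GG_t(S)$, and
\begin{equation}\label{eq:h}
A_{d,t}=U(h_t),\qquad h_t(S)=\aaa(\GG_t(S))\quad\text{if }|S|=k_0+1 .
\end{equation}

We need only the simplest case of the Mecke formula \cite[Chapter 4]{lastpenrose}: the
sum of an integrable function $\varphi$ over all $n$-tuples of distinct points of $\PP$
has expectation $\lambda_d^{dn}\int_{W_d^n}\varphi(\xx)\,\mathrm d\xx$. In particular,
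viewing kernels as symmetric functions of tuples, the sets with $k_0+1$ points contribute
$\rho_d\int f\,\mathrm d\nu_d$ to $\E[U(f)]$, where
\[
\nu_d(\mathrm d\xx):=\frac{\mathrm d\xx}{(k_0+1)!\,|W_d|\,\vm^d}
\quad\text{on }W_d^{k_0+1}.
\]
Joint cumulants $\kappa$ are determined recursively by the identities
\begin{equation}\label{eq:mc}
\E\Bigl[\prod_{i\in J}\xi_i\Bigr]=\sum_{\pi}\prod_{Q\in\pi}\kappa[\xi_i\colon i\in Q],
\end{equation}
where $\pi$ runs over the partitions of the finite index set $J$. We write
$\kappa_r[\xi]$ for the joint cumulant of $r$ copies of $\xi$. The key estimate says that
the sets with $k_0+1$ points determine every cumulant up to $o(\rho_d)$.

\begin{proposition}[Cumulant estimate]\label{prop:cum}
Fix $r,L\ge1$. There is a sequence $\varepsilon_d\to0$ such that, for all large $d$ and
all $L$-admissible kernels $f_1,\dots,f_r$,
\[
\Bigl|\rho_d^{-1}\kappa[U(f_1),\dots,U(f_r)]-\int f_1\cdots f_r\,\mathrm d\nu_d\Bigr|
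\le\varepsilon_d .
\]
If $0\le s\le t\le 1$ and $f_1$ is nonzero only on sets containing a pair born in
$(s,t]$, then the bound improves to $\varepsilon_d(t-s)$.
\end{proposition}

The integral is evaluated with the following geometric facts, which go back to
\cite{bhrw}.

\begin{lemma}[Smallest configurations]\label{lem:min}
Let $G$ be a connected graph on $\{0,\dots,k_0\}$.
\begin{enumerate}
\item If $b_d>4k_0$ and $t\in[0,1]$, then
$\displaystyle\nu_d\{\xx\colon G\subseteq\GG_t(\xx)\}
=\frac{t^{k_0}}{(k_0+1)!}\Bigl(\frac{v(G)}{\vm}\Bigr)^d$.
\item If $H\supsetneq G$ has the same vertices, then $v(H)<v(G)$. Consequently,
$\nu_d(Z_d)\to0$ for
\[
Z_d:=\{\xx\in W_d^{k_0+1}\colon \GG_1(\xx)\text{ strictly contains a member of }\Ak\}.
\]
\end{enumerate}
\end{lemma}

\subsection{Expectation and covariance asymptotics}\label{sec:mom}

Cumulants of all orders can be treated at once. For $I=[s,t]\subseteq[0,1]$, we measure
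the oscillation of the kernels on $I$ by
\[
w_I(S):=\sup_{u\in I}|h_u(S)-h_s(S)| .
\]

\begin{lemma}[Cumulants of values and increments]\label{lem:cum}
Fix $r\ge1$.
\begin{enumerate}
\item For $0\le t_1\le\dots\le t_r\le1$, we have
$\rho_d^{-1}\kappa[A_{d,t_1},\dots,A_{d,t_r}]\to\gamma_rt_1^{k_0}$.
\item For all large $d$, all $I=[s,t]\subseteq[0,1]$ and all kernels $f$ with
$|f|\le w_I$, we have $|\kappa_r[U(f)]|\le C\rho_d(t-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part 1.} By \eqref{eq:h} and Proposition \ref{prop:cum}, we have to integrate
$\prod_i\aaa(\GG_{t_i}(\xx))$ against $\nu_d$. Let $\xx\notin Z_d$. If $\GG_{t_1}(\xx)$
contains some $G\in\Ak$, then $\GG_u(\xx)=G$ for all $u\in[t_1,1]$. Otherwise,
$\aaa(\GG_{t_1}(\xx))=0$. Hence
\[
\prod_{i\le r}\aaa(\GG_{t_i}(\xx))=\sum_{G\in\Ak}\aaa(G)^r\,\one\{G\subseteq\GG_{t_1}(\xx)\},
\qquad\xx\notin Z_d .
\]
Both sides are bounded by a constant on all of $W_d^{k_0+1}$. By Lemma \ref{lem:min}, the
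set $Z_d$ is negligible and the integral of the right-hand side tends to
$\gamma_rt_1^{k_0}$.

\textbf{Part 2.} The kernel $f$ is $2(1+c)$-admissible, and it vanishes unless
$\GG_s(S)\ne\GG_t(S)$, that is, unless $S$ contains a pair born in $(s,t]$. By
Proposition \ref{prop:cum}, it therefore suffices to show that
$\nu_d\{w_I\ne0\}\le C(t-s)$. If $w_I(\xx)\ne0$, then \eqref{eq:h} gives
$\GG_u(\xx)\in\Ak$ for some $u\in I$. So $H:=\GG_t(\xx)$ is connected, $v(H)\le\vm$, and
\[
\xx\in\{H\subseteq\GG_t\}\setminus\{H\subseteq\GG_s\}.
\]
For each of the finitely many such $H$, Lemma \ref{lem:min} bounds the measure of this
set by $t^{k_0}-s^{k_0}\le k_0(t-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Apply Lemma \ref{lem:cum} with $r=1,2$ and $f=h_t-h_s$. This gives the two limits, and
the increment bounds for all but finitely many $d$. For each remaining $d$, condition on
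$N:=|\PP|$. The increment is at most $c^N$ in absolute value, and it is zero unless some
pair is born in $(s,t]$. Hence, by \eqref{eq:shell},
\[
\E\bigl[|A_{d,t}-A_{d,s}|^r\bigr]\le\E[N^2c^{rN}]\,2^d|W_d|^{-1}(t-s),
\]
and it suffices to enlarge $c_{\mathsf{inc}}$.
\end{proof}

\subsection{Multivariate CLT}\label{sec:clt}

We use the method of moments \cite[Sections 29 and 30]{bill}: random vectors converge in
distribution if all their joint cumulants converge to those of a vector with a finite
moment generating function. Put
\[
X_d(t):=\rho_d^{-1/2}(A_{d,t}-\E[A_{d,t}]).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
The process $X_d$ is centered. By Lemma \ref{lem:cum}, its covariance tends to
$\gamma_2\min(s,t)^{k_0}$, and its joint cumulants of order $r\ge3$ are
$O(\rho_d^{1-r/2})$ and thus tend to $0$. So its finite-dimensional distributions
converge to those of $(\sqrt{\gamma_2}B_{t^{k_0}})_{t\le1}$. Since
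$\rho_d^{-1}\Var[A_{d,1}]\to\gamma_2>0$, the claim follows.
\end{proof}

\subsection{Proofs of the auxiliary results}\label{sec:auxproof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
The identity $F(\PP)=U(f)$ is inclusion--exclusion, and
$|f(S)|\le\sum_{T\subseteq S}c^{|T|}=(1+c)^{|S|}$. If $|S|\le k_0+1$, then $F$ vanishes
on the proper subsets of $S$, so $f(S)=F(S)$. Finally, suppose that $S$ splits into
nonempty parts $S'$ and $S''$ with no edge of $\GG_1(S)$ between them. Then
$F(T)=F(T\cap S')+F(T\cap S'')$ for $T\subseteq S$. The first term does not change when a
fixed point of $S''$ is added to or removed from $T$, so its alternating sum over $T$ is
zero. The same holds for the second term, and hence $f(S)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cum}]
\textbf{Step 1: a cumulant is an expectation.} Call a family $(S_i)_{i\in Q}$ of nonempty
sets \emph{linked} if the graph on $Q$ that joins $i$ and $j$ when
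$S_i\cap S_j\ne\emptyset$ is connected. For nonempty $Q\subseteq\{1,\dots,r\}$, put
\[
g_Q(T):=\sum_{\substack{(S_i)_{i\in Q}\text{ linked}\\ \bigcup_{i\in Q} S_i=T}}\;
\prod_{i\in Q}f_i(S_i).
\]
This is a kernel, since $|g_Q(T)|\le M^{|T|}$ with $M:=(1+L)^r$. Let
$J\subseteq\{1,\dots,r\}$ be nonempty. Every family $(S_i)_{i\in J}$ of nonempty sets
splits uniquely into linked subfamilies whose unions are pairwise disjoint. Therefore,
\[
\prod_{i\in J}U(f_i)=\sum_\pi\;
\sum_{\substack{T_Q\subseteq\PP,\ Q\in\pi\\ \text{pairwise disjoint}}}\;
\prod_{Q\in\pi}g_Q(T_Q),
\]
where $\pi$ runs over the partitions of $J$. If we fix the sizes $n_Q=|T_Q|$, the inner
sum is a sum over tuples of $\sum_Qn_Q$ distinct points, divided by $\prod_Qn_Q!$. By the
Mecke formula, its expectation is
\[
\prod_{Q\in\pi}\frac{\lambda_d^{dn_Q}}{n_Q!}\int_{W_d^{n_Q}}g_Q(\xx)\,\mathrm d\xx .
\]
Summing over the sizes gives
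$\E[\prod_{i\in J}U(f_i)]=\sum_\pi\prod_{Q\in\pi}\E[U(g_Q)]$. As this holds for every
$J$, comparison with \eqref{eq:mc} shows that
\[
\kappa[U(f_1),\dots,U(f_r)]=\E[U(g)],\qquad g:=g_{\{1,\dots,r\}} .
\]

\textbf{Step 2: the smallest sets dominate.} The union of a linked family of connected
sets is connected, so $g$ is $M$-admissible. If $|T|=k_0+1$, then only
$S_1=\dots=S_r=T$ can contribute to $g(T)$. The sets of this size therefore contribute
exactly $\rho_d\int f_1\cdots f_r\,\mathrm d\nu_d$ to $\E[U(g)]$.

Now let $|T|=n\ge k_0+2$ and $g(T)\ne0$. Then $T$ is connected and contains a pair born
in $(s,t]$, where we take $(s,t]=(0,1]$ for the first assertion. This pair extends to a
spanning tree of $\GG_1(T)$. By Cayley's formula, there are $(n-1)n^{n-2}\le e^nn!$ trees
on $n$ labeled vertices with one marked edge. Fix one of them, and use as coordinates one
of the points and the $n-1$ differences along the edges. By \eqref{eq:shell}, the tuples
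in which all edges of the tree are born by time $1$, and the marked one in $(s,t]$, have
volume at most $|W_d|2^{d(n-1)}(t-s)$. By the Mecke formula, the total contribution of
the sets with at least $k_0+2$ points is thus bounded in absolute value by
\[
(t-s)\,|W_d|\sum_{n\ge k_0+2}\bigl(eM(2\lambda_d)^d\bigr)^n .
\]
As soon as $eM(2\lambda_d)^d\le1/2$, this is at most $\rho_d\,\varepsilon_d(t-s)$, where
\[
\varepsilon_d:=2(eM)^{k_0+2}\bigl(2^{k_0+2}\lambda_d/\vm\bigr)^d\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:min}]
Both parts are trivial for $k_0=0$, so let $k_0\ge1$.

\textbf{Part 1.} By translation invariance, we may fix $x_0=0$ at the cost of a factor
$|W_d|$. As $G$ is connected, the condition $G\subseteq\GG_t(\xx)$ confines all points to
$[-k_0,k_0]^d$, both on the torus and in $\R^d$. On this cube the two distances agree,
because $b_d>4k_0$. In $\R^d$, the condition is a conjunction of $d$ identical
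conditions, one for each coordinate, and each defines a set of volume $t^{k_0/d}v(G)$.

\textbf{Part 2.} The set defining $v(H)$ is contained in the set defining $v(G)$. Let
$\{i,j\}$ be an edge of $H$ that is not in $G$. Place $u_i$ at $-3/4$, $u_j$ at $3/4$ and
all other points at $0$, and then translate so that $u_0=0$. A neighborhood of this
configuration satisfies the constraints of $G$ but not those of $H$, so $v(H)<v(G)$. It
follows that $Z_d$ is covered by the finitely many sets $\{H\subseteq\GG_1\}$ with $H$
connected and $v(H)<\vm$. Their measures tend to $0$ by part 1.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part 3 -- functional CLT}\label{sec:3}

Divide $[0,1]$ into $n:=\lceil\rho_d\rceil$ closed intervals $I_1,\dots,I_n$ of equal
length. Let $Y_d$ be the process that agrees with $X_d$ at the grid points $j/n$ and is
linear on each $I_j$. We show that the $Y_d$ are tight and uniformly close to the $X_d$.
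Recall Kolmogorov's criterion \cite[Corollary 16.9]{kall}: continuous processes $Y_d$ are
tight in $C[0,1]$ if the variables $Y_d(0)$ are tight and
\begin{equation}\label{eq:kol}
\|Y_d(t)-Y_d(s)\|_{L^4}\le C(t-s)^{1/2},\qquad0\le s\le t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
Let $d$ be so large that $n\le2\rho_d$ and part 2 of Lemma \ref{lem:cum} applies for
$r\le4$.

\textbf{Step 1: tightness.} A centered variable has fourth moment
$3\kappa_2^2+\kappa_4$. If $s<t$ are grid points, then $\rho_d^{-1}\le2(t-s)$, so Lemma
\ref{lem:cum} with $f=h_t-h_s$ gives
\[
\E\bigl[(X_d(t)-X_d(s))^4\bigr]\le C(t-s)^2+C\rho_d^{-1}(t-s)\le C(t-s)^2 .
\]
This is \eqref{eq:kol} for grid points. If $s$ and $t$ lie in the same $I_j$, then by
linearity the left-hand side of \eqref{eq:kol} is at most
$n(t-s)\cdot Cn^{-1/2}\le C(t-s)^{1/2}$. The general case follows by splitting $[s,t]$ at
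its first and last grid point. The variables $Y_d(0)=X_d(0)$ are tight by part 2, so the
$Y_d$ are tight in $C[0,1]$.

\textbf{Step 2: interpolation error.} Put $V_j:=U(w_{I_j})$. By Lemma \ref{lem:cum}, the
first four cumulants of $V_j$ are bounded in absolute value by $C\rho_d/n\le C$. Hence
$\E[V_j^4]\le C$ by \eqref{eq:mc}. Let $s$ be the left endpoint of $I_j$. For $t\in I_j$
we have $|A_{d,t}-A_{d,s}|\le V_j$. So on $I_j$ the process $X_d$, and with it its
interpolation $Y_d$, stays within $\rho_d^{-1/2}(V_j+\E[V_j])$ of $X_d(s)$. Therefore,
\begin{equation}\label{eq:err}
\E\Bigl[\sup_{t\le1}|X_d(t)-Y_d(t)|^4\Bigr]
\le16\rho_d^{-2}\sum_{j\le n}\E\bigl[(V_j+\E[V_j])^4\bigr]\le C\rho_d^{-1}\to0 .
\end{equation}

By \eqref{eq:err} and part 2, the finite-dimensional distributions of $Y_d$ converge to
those of $(\sqrt{\gamma_2}B_{t^{k_0}})_{t\le1}$. By Step 1, the convergence holds in
$C[0,1]$. The Skorokhod distance is at most the uniform distance, so \eqref{eq:err} shows
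that $X_d$ has the same limit in $D[0,1]$. Dividing by
$(\rho_d^{-1}\Var[A_{d,1}])^{1/2}\to\sqrt{\gamma_2}$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:pois} and \ref{thm:multi}}\label{sec:other}

In both theorems, $b_d=\rho_d^{1/d}\lambda_d^{-(k_0+1)}/\vm\to\infty$. Hence Proposition
\ref{prop:cum} and Lemma \ref{lem:min} are available. Neither involves the growth
condition on $\aaa$.

\begin{proof}[Proof of Theorem \ref{thm:pois}]
For each of the finitely many values $a\in\aaa(\Ak)$, define a $1$-admissible kernel and
a counting process by
\[
f_{a,t}(S):=\one\{|S|=k_0+1,\ \GG_t(S)=\GG_1(S),\ \aaa(\GG_1(S))=a\},
\qquad N_{d,a}(t):=U(f_{a,t}).
\]
By Proposition \ref{prop:cum} with $r=1$, the expected number of connected subsets of
$\PP$ with more than $k_0+1$ points is at most $\rho_d\varepsilon_d\to0$. The expected
number of subsets that lie in the symmetric set $Z_d$ is $\rho_d\nu_d(Z_d)\to0$. If there
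is no subset of either kind, then, for all $t$,
\[
A_{d,t}=\sum_{S\subseteq\PP,\ |S|=k_0+1}\aaa(\GG_t(S))=\sum_aaN_{d,a}(t).
\]
So it suffices to find the limit of the last process.

Let $t_1\le\dots\le t_r$. The product $\prod_if_{a_i,t_i}$ vanishes unless all $a_i$ have
a common value $a$. In that case, outside $Z_d$, it is the sum of
$\one\{G\subseteq\GG_{t_1}\}$ over the $G\in\Ak$ with $\aaa(G)=a$. Proposition
\ref{prop:cum} and Lemma \ref{lem:min} thus give
\[
\kappa[N_{d,a_1}(t_1),\dots,N_{d,a_r}(t_r)]\to
\frac{Kt_1^{k_0}}{(k_0+1)!}\,\#\{G\in\Am\colon\aaa(G)=a_1=\dots=a_r\}.
\]
These are the joint cumulants of the independent Poisson processes
$N_a:=\sum_{G\in\Am\colon\aaa(G)=a}N^{(G)}$, so the joint finite-dimensional
distributions converge. If $k_0=0$, all paths are constant and we are done. Let
$k_0\ge1$. The $j$th arrival time of $N_{d,a}$ is at most $t$ exactly when
$N_{d,a}(t)\ge j$, so the numbers of arrivals and their times converge jointly in
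distribution. Almost surely, the limiting times are distinct and lie in $(0,1)$. At such
a configuration, the step function $\sum_aaN_a\in D[0,1]$ depends continuously on the
arrival times, and the continuous mapping theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
By multi-additivity and domination, Lemma \ref{lem:exp} applies, with a larger $c$, to
$F(S):=\aaa(\GG_{t_1}(S),\dots,\GG_{t_m}(S))$. Hence, by Proposition \ref{prop:cum},
\[
\rho_d^{-1}\kappa_r[A_{d,\tb}]=\int F^r\,\mathrm d\nu_d+o(1),\qquad r\ge1 .
\]
On $W_d^{k_0+1}$, the function $F$ is nonnegative, bounded by a constant, and zero unless
$\GG_{t_m}\in\Ak$. So the integral is $O(1)$ by Lemma \ref{lem:min}. On the other hand,
for $G\in\Am$ we have $F=\aaa(G,\dots,G)>0$ on $\{G\subseteq\GG_{t_1}\}\setminus Z_d$,
and the measure of this set tends to $t_1^{k_0}/(k_0+1)!>0$. Thus every cumulant of
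$A_{d,\tb}$ is of exact order $\rho_d$. After standardization, the cumulants of order
$r\ge3$ are $O(\rho_d^{1-r/2})$, and the method of moments gives the CLT.
\end{proof}

\end{document}
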